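\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Limit distributions of affine actions]
{Singular and absolutely continuous limit distributions\\
for affine actions of a free semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apply the maps $ax$ and $bx+1$, where $0<a<1<b$, at random with
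probabilities $p$ and $1-p$, and suppose that they contract on average.
Bergelson, Misiurewicz and Senti proved that the orbits have a limit
distribution. They left open whether it is absolutely continuous when
the semigroup is free and the entropy exceeds the rate of contraction.
We show that for every $p$ it can be singular, and that for irrational
$p$ this is generic in an open set of pairs $(a,b)$. Nevertheless, the
exceptional pairs form a set of Hausdorff dimension zero, and the pair
coming from the $3x+1$ problem is not exceptional for $p$ close to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Sigma_n$ be the set of words $w=w_1\dots w_n$ in the letters $0$
and $1$, and let $G=\bigcup_n\Sigma_n$ be the free semigroup of all such
words. For $0<a<1$ and $b>0$ put
$$T_0(x)=ax,\qquad T_1(x)=bx+1,\qquad T_w=T_{w_1}\circ\dots\circ T_{w_n}.$$
This defines an action of $G$ on $\R_+=[0,\infty)$, called
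\emph{effective} if different words give different maps. Fix $0<p<1$,
give a word with $m$ zeros and $k$ ones the weight $P(w)=p^m(1-p)^k$,
and set
$$\lambda=p\log a+(1-p)\log b,\qquad H(p)=-p\log p-(1-p)\log(1-p).$$

Bergelson, Misiurewicz and Senti \cite{BMS} asked how the orbits are
distributed when $b>1$. For the weights $P(w)$ their main results
(Theorems~E and~H and Section~6 of \cite{BMS}) read as follows.

\begin{thma}
Let $0<a<1<b$ and $\lambda<0$. There is a unique probability measure
$\mu$ on $\R_+$ with
\begin{equation}\label{stat}
\mu=p\,(T_0)_*\mu+(1-p)(T_1)_*\mu,
\end{equation}
and $\sum_{w\in\Sigma_n}P(w)\delta_{T_w(x)}$ converges weakly to $\mu$
for every $x\in\R_+$. The inverse of the distribution function of $\mu$
is locally H\"older continuous.
\end{thma}

The last statement bounds the measure of an interval from below, but it
does not tell whether $\mu$ has a density. If overlaps are ignored, the
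dimension of $\mu$ comes out as $H(p)/|\lambda|$, which suggests the
following question.

\begin{quest}
Suppose that the action is effective and $0<-\lambda<H(p)$. Is $\mu$
absolutely continuous?
\end{quest}

It is observed in \cite{BMS} that an affirmative answer is widely
conjectured for measures of this kind, and that the known methods could
not be applied even for typical $a$ and $b$. The authors of \cite{BMS}
believed the conjecture to be false for their maps. We prove that it is
false for every $p$, and that it is true outside a set of pairs $(a,b)$
of dimension zero. Equation \eqref{stat} has a unique solution whenever
$\lambda<0$, and our proofs do not need $b>1$, so we allow all $b>0$.

Let $U_p$ be the open set of pairs $(a,b)\in(0,1)\times(0,\infty)$ for
which $0<-\lambda<H(p)$ and
\begin{equation}\label{cube}
\frac{p^3}{a^2}+\frac{(1-p)^3}{b^2}>1.
\end{equation}
Note that \eqref{cube} holds whenever $a\le p^{3/2}$. Let
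$\beta=1+2\cos(2\pi/7)$.

\begin{thmb}
For every $p\in(0,1)$ there are uncountably many pairs $0<a<1<b$ such
that the action is effective, $0<-\lambda<H(p)$, and $\mu$ is singular.
More precisely, the pairs with an effective action and singular $\mu$ form
\begin{enumerate}
\item a residual subset of $U_p$, if $p$ is irrational;
\item a residual subset of $U_p\cap\{a^rb^s=1/\beta\}$, if $p=r/(r+s)$
with coprime positive integers $r,s$.
\end{enumerate}
\end{thmb}

In particular, the answer is negative for the unweighted averages over
$\Sigma_n$, that is, for $p=1/2$.

Singularity caused by Pisot numbers goes back to Erd\H{o}s \cite{Er39}
and Garsia \cite{Ga}, and for systems contracting on average to
\cite{NSB}. Other singular measures in our family are known for $b<1$
on certain curves of exact overlaps \cite{Ne}, and for some non-Pisot
values of $1/a=1/b$ \cite{OA2}. Simon and V\'ag\'o \cite{SV} obtained
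generic singularity in a family in which the translations vary. We use
the same Baire category scheme. The new point is that for two slopes the
Pisot condition needs to hold only on average, and in this form it can
be satisfied by a \emph{dense} set of parameters.

The positive result does not require effectiveness. Let $H_n$ be the
Shannon entropy of the random map $T_w$, where $w\in\Sigma_n$ has
probability $P(w)$, and let $h=\lim H_n/n=\inf H_n/n$. For an effective
action $h=H(p)$. It is well known that $\dim\mu\le h/|\lambda|$ (see
\cite{KK25}), so $\mu$ is singular if $h<-\lambda$.

\begin{thmc}
If $0<-\lambda<h$, then $\mu$ has Hausdorff dimension one. Moreover,
there is a set $E\subset\R^2$ of Hausdorff dimension zero, independent
of $p$, such that $\mu$ is absolutely continuous whenever
$0<-\lambda<h$ and $(a,b)\notin E$.
\end{thmc}

By Theorem~B, the set $E$ cannot be taken countable or meagre. For
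uniformly contracting maps with unequal slopes, Saglietti, Shmerkin and
Solomyak \cite{SSS} proved absolute continuity for Lebesgue almost all
slopes, so Theorem~C appears to be new even for $b<1$. The formula
$\dim\mu=\min(1,h/|\lambda|)$ was proved for uniformly contracting
systems by OpenAI \cite{OA1} and by Kittle and Kogler \cite{KK26},
following Hochman \cite{Ho}. For systems contracting on average it was
known under separation assumptions \cite{KK25}. We need a version for
conditional measures, and we derive it from one inequality of
\cite{OA1}, quoted below as Lemma~\ref{pairs}. Theorems~B and~D do not
depend on that inequality.

Theorem~C says nothing about a given pair. The example that motivated
\cite{BMS} consists of the maps $x/2$ and $(3x+1)/2$, which are
conjugate to $T_0,T_1$ with $a=1/2$, $b=3/2$. For it we can answer the
Question directly.

\begin{thmd}
Let $a=1/2$ and $b=3/2$. There is $\eps>0$ such that $\mu$ is absolutely
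continuous for $|p-1/2|<\eps$. For $p=1/2$ its density belongs to $L^q$
for all $1\le q<\infty$.
\end{thmd}

Explicit absolutely continuous measures contracting on average were
found by Kittle and Kogler \cite{KK24}, under the assumption that $h$
exceeds $|\lambda|$ by a sufficiently large factor. Theorem~D is a real
counterpart of Tao's fine-scale mixing of the $3$-adic Syracuse random
variables \cite{Tao}.

Some natural questions remain open. We do not know whether
\eqref{cube} can be dropped from Theorem~B. Our counterexamples come
from Baire's theorem, and we do not know whether there is one with $a$
and $b$ both algebraic.

Section~\ref{series} fixes the notation. Theorem~B is proved in
Section~\ref{sing}, Theorem~C in Sections~\ref{dim} and~\ref{ac}, and
Theorem~D in Section~\ref{collatz}.

\section{The invariant measure as a random series}\label{series}

Write $T_w(x)=L_wx+X_w$. If $w$ has $m$ zeros and $k$ ones, and $m_i$
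zeros precede the $i$-th one, then
\begin{equation}\label{word}
L_w=a^mb^k,\qquad X_w=\sum_{i=1}^ka^{m_i}b^{i-1}.
\end{equation}
Let $\omega_1,\omega_2,\dots$ be independent letters with
$\PP(\omega_j=0)=p$, and let $\sigma$ be the shift. For
$w=\omega_1\dots\omega_n$ we write $L_n$ and $X_n$. If $\lambda<0$,
then almost surely $X_n$ increases to a finite limit
$X=\sum_{j\ge1}\omega_jL_{j-1}$, and
\begin{equation}\label{split}
X=X_n+L_n\cdot X\circ\sigma^n.
\end{equation}
The law of $X$ solves \eqref{stat}. It is the only solution, since
$X_n+L_nx\to X$ for every $x$. The following facts are standard
(cf.\ \cite{PSS}, \cite{SV}).

\begin{lemma}\label{type}
The measure $\mu$ is either absolutely continuous or singular. For
fixed $p$, the pairs $(a,b)$ with $\lambda<0$ and singular $\mu$ form a
$G_\delta$ set.
\end{lemma}

\begin{proof}
The absolutely continuous part of $\mu$ satisfies \eqref{stat}, so by
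uniqueness it is $0$ or $\mu$. Almost surely the series $X$ converges
locally uniformly on $\{\lambda<0\}$, so $\mu$ depends weakly
continuously on $(a,b)$. Now $\mu$ is singular if and only if for every
$k$ there is an open set $V$ of Lebesgue measure less than $1/k$ with
$\mu(V)>1-1/k$. For fixed $k$ this is an open condition on $(a,b)$.
\end{proof}

For a measure $\theta$ on $\R$ we put
$\widehat\theta(\xi)=\int e^{-i\xi x}d\theta(x)$ and denote by $L\theta$
its image under $x\mapsto Lx$. For $\psi\in L^1(\R)$ and $u\in\R$ we put
$\psi_u(x)=e^u\psi(e^ux)$. Then, for $L>0$,
\begin{equation}\label{scale}
\|(L\theta)*\psi_u\|_1=\|\theta*\psi_{u+\log L}\|_1.
\end{equation}
Shannon entropy is denoted by $H$, and $B(x,\rho)=[x-\rho,x+\rho]$.

\section{Singular invariant measures}\label{sing}

Let $K\subset\R$ be a number field containing $a$ and $b$. For a place
$v$ of $K$, let $|\cdot|_v$ be the corresponding extension of a standard
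absolute value of $\Q$, and let $n_v$ be the local degree. Let $S$ be
the finite set of those places, other than the one given by
$K\subset\R$, which are archimedean or satisfy
$(|a|_v,|b|_v)\ne(1,1)$. Each $v$ has its own Lyapunov exponent
$$\lambda_v=p\log|a|_v+(1-p)\log|b|_v.$$
Such exponents were used by Brofferio \cite{Br} to describe Poisson
boundaries.

\begin{definition}
The pair $(a,b)$ is \emph{$p$-Pisot} if $\lambda<0$ and, for some $K$
as above, $\lambda_v>0$ for all $v\in S$.
\end{definition}

The next lemma adapts Garsia's separation argument \cite{Ga}.

\begin{lemma}\label{count}
If $(a,b)$ is $p$-Pisot, then there are a constant $C$ and finite sets
$\mathcal G_n$ of increasing affine maps such that for all $n\ge1$
$$\PP(T_{\omega_1\dots\omega_n}\in\mathcal G_n)\ge\frac12
\qquad\text{and}\qquad\sum_{T\in\mathcal G_n}T'\le C\sqrt n.$$
\end{lemma}

\begin{proof}
Put $Z_n=X_n/L_n=\sum_{j=1}^n\omega_j/L_{\omega_j\dots\omega_n}$. For a
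non-archimedean $v\notin S$ we have $|Z_n|_v\le1$. For $v\in S$,
reversing the order of the letters shows that $|Z_n|_v$ is
stochastically dominated by $\sum_{j\ge1}|L_j|_v^{-1}$. This sum is
almost surely finite because $\lambda_v>0$. Hence there is $R\ge1$ such
that, for every $n$, with probability at least $1/2$ all of the
following hold: $X_n\le R$, $L_n\le R$, $|Z_n|_v\le R$ for $v\in S$, and
the number of zeros in $\omega_1\dots\omega_n$ is within $R\sqrt n$ of
$pn$. Let $\mathcal G_n$ be the set of maps given by such words.

By the product formula, two distinct values of $Z_n$ arising from these
words differ in $\R$ by at least $\delta=\prod_{v\in S}(2R)^{-n_v}$.
Thus $\mathcal G_n$ contains at most $1+R/(\delta\ell)$ maps of a given
slope $\ell\le R$, and they contribute at most $R+R/\delta$ to the sum.
There are at most $2R\sqrt n+1$ slopes.
\end{proof}

So the cylinders have bounded total length, up to the factor $\sqrt n$.
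We overcome this factor by waiting for a rare block of letters that
concentrates the mass.

\begin{proposition}\label{pisot}
If $(a,b)$ is $p$-Pisot and satisfies \eqref{cube}, then $\mu$ is singular.
\end{proposition}

\begin{proof}
Let $\Theta>1$ be the left-hand side of \eqref{cube}, so that
$\sum_{w\in\Sigma_k}P(w)^3/L_w^2=\Theta^k$. Divide $\Sigma_k$ into
$k+1$ classes according to the number of zeros. For one class $W$, whose
words have a common weight $\pi$ and a common slope $\ell$, we have
$$|W|\pi^3/\ell^2\ge\Theta^k/(k+1).$$
Put $q=|W|\pi$ and $J=\lceil1/q\rceil\le2/q$. Choose $R$ with
$\mu([0,R])\ge1/2$, and let
$$A_k=\bigcup_{j=1}^J\ \bigcup_{T\in\mathcal G_{jk}}\ \bigcup_{w\in W}
T\circ T_w([0,R]).$$
By Lemma~\ref{count}, the Lebesgue measure of $A_k$ is at most
$$J\cdot C\sqrt{Jk}\cdot|W|\ell R
\le C'\sqrt k\,\bigl(|W|\pi^3/\ell^2\bigr)^{-1/2}
\le C'(k+1)\Theta^{-k/2},$$
which tends to $0$ as $k\to\infty$.

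Let $E_j$ be the event that the first $jk$ letters give a map in
$\mathcal G_{jk}$, the next $k$ letters form a word of $W$, and
$X\circ\sigma^{(j+1)k}\le R$. By \eqref{split}, $X\in A_k$ on $E_j$ for
$1\le j\le J$. The three conditions are independent, so
$\PP(E_j)\ge q/4$. The second condition alone gives $\PP(E_j)\le q$ and
$\PP(E_i\cap E_j)\le q^2$ for $i\ne j$. Hence the number $N$ of events
$E_1,\dots,E_J$ that occur satisfies $\E N\ge1/4$ and
$\E N^2\le Jq+(Jq)^2\le6$. By the Cauchy--Schwarz inequality,
$$\mu(A_k)\ge\PP(N>0)\ge1/96.$$
Thus $\mu$ is not absolutely continuous, and by Lemma~\ref{type} it is
singular.
\end{proof}

\begin{example}
For $a=1/2$ and $b=4/3$ we have $\lambda_2=(3p-2)\log2$ and
$\lambda_3=(1-p)\log3$. Hence $\mu$ is singular for all $p>2/3$. This
action is not effective \cite{BMS}.
\end{example}

To obtain effective actions we pass to limits of $p$-Pisot pairs.

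\begin{lemma}\label{dense}
If $p$ is irrational, then the $p$-Pisot pairs are dense in
$\{\lambda<0\}$.
\end{lemma}

\begin{proof}
Let $q$ range over $2,3,5$, and take $a=\prod q^{i_q}$ and
$b=\prod q^{j_q}$ with integer exponents. Put $x_q=pi_q+(1-p)j_q$. Then
$\lambda=\sum x_q\log q$ and $\lambda_q=-x_q\log q$.

We claim that the group of all vectors $(\log a,x_2,x_3,x_5)$ is dense
in $\R^4$. Otherwise some nonzero linear form $(t,t_2,t_3,t_5)$ takes
integer values on it, which means that
$$t\log q+pt_q\in\Z,\qquad(1-p)t_q\in\Z\qquad(q=2,3,5).$$
The three numbers $t\log q$ then lie in $\Z+\frac{p}{1-p}\Z$. Since
$\log2,\log3,\log5$ are linearly independent over $\Q$, this forces
$t=0$. Since $p$ is irrational, it follows that all $t_q$ vanish, a
contradiction.

Given $(a_0,b_0)$ with exponent $\lambda_0<0$, choose $\log a$ close to
$\log a_0$ and each $x_q$ close to $\lambda_0/\log30$. Then all
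$\lambda_q$ are positive. Moreover, $\lambda$ is close to $\lambda_0$,
so $b$ is close to $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $p$ be irrational. By Lemma~\ref{dense}, Proposition~\ref{pisot} and
Lemma~\ref{type}, the pairs with singular $\mu$ form a dense $G_\delta$
subset of $U_p$. By \eqref{word}, the action is effective if $a$ and $b$
are algebraically independent, and such pairs are residual. This proves
(1). Taking $a$ small and choosing $b$ so that $\lambda=-H(p)/2$, we see
that $U_p$ meets $\{b>1\}$.

Now let $p=r/(r+s)$. The number $\beta=2.24\ldots$ is a root of
$x^3-2x^2-x+1$, whose other roots are $0.55\ldots$ and $-0.80\ldots$.
Thus $\beta$ is a unit of the totally real cubic field $K=\Q(\beta)$.
Choose integers $i,j$ with $ri+sj=-1$, and parametrize the curve
$a^rb^s=1/\beta$ by
$$a=\beta^it^s,\qquad b=\beta^jt^{-r},\qquad t>0.$$
On this curve $-\lambda=(\log\beta)/(r+s)$. By Bernoulli's inequality,
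$$(r+s)H(p)=r\log(1+s/r)+s\log(1+r/s)\ge\log4>\log\beta.$$
Hence $0<-\lambda<H(p)$, and for all small $t$ the pair $(a,b)$ lies in
$U_p\cap\{b>1\}$.

If $t$ is a unit of $K$, then $S$ consists of the two other real places,
and there $\lambda_v=-(\log|\beta|_v)/(r+s)>0$. So the pair is
$p$-Pisot. By Dirichlet's theorem the positive units form a group of
rank two, which is therefore dense in $(0,\infty)$. As before, $\mu$ is
singular on a dense $G_\delta$ subset of the part of the curve in $U_p$.

It remains to show that the action is effective for transcendental $t$.
We have $a^mb^k=\beta^{im+jk}t^{sm-rk}$, and the map
$(m,k)\mapsto(im+jk,sm-rk)$ is injective. Thus $L_w$ determines the
numbers of zeros and ones in $w$. By \eqref{word}, $X_w$ is a Laurent
polynomial in $t$ whose coefficients are sums of distinct powers of
$\beta$. As $\beta>2$, such a sum determines its terms. Hence $X_w$
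determines all pairs $(m_i,i-1)$ in \eqref{word}, and $T_w$ determines
$w$.
\end{proof}

\section{Dimension after conditioning on the slopes}\label{dim}

If we divide $\omega$ into blocks and condition on the slope of each
block, then $X$ becomes a sum of independent terms. This device is due
to \cite{GSSY} and \cite{SSS}. Here we study such sums in general.

Let $\mathcal T$ be a finite set of \emph{types}. To each
$t\in\mathcal T$ assign a number $r(t)>0$ and a finitely supported
probability measure $\theta_t$ on $\R$. Let $(\tau_j,D_j)$, $j\ge1$, be
independent and identically distributed pairs, where
$\tau_j\in\mathcal T$ and $D_j$ has conditional law $\theta_{\tau_j}$.
The shift of this sequence is again denoted by $\sigma$. Assume that
$\chi=-\E\log r(\tau_1)>0$, and put
$$M_n=r(\tau_1)\cdots r(\tau_n),\qquad
Y_n=\sum_{j=1}^nM_{j-1}D_j,\qquad Y=\lim_{n\to\infty}Y_n.$$
Let $\eta_{\tau,n}$ and $\eta_\tau$ be the conditional laws of $Y_n$ and
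$Y$ given $\tau=(\tau_j)_{j\ge1}$. Then
\begin{equation}\label{conv}
\eta_\tau=\eta_{\tau,n}*(M_n\eta_{\sigma^n\tau}).
\end{equation}
Finally, put $m(\rho)=\eta_\tau(B(Y,\rho))$.

\begin{theorem}\label{fulldim}
Suppose that for some $h_0>\chi$ we have $\E H(\eta_{\tau,n})\ge nh_0$
for all $n$. Then almost surely
$\liminf_{\rho\to0}\log m(\rho)/\log\rho\ge1$.
\end{theorem}

As in \cite{OA1} and \cite{KK26}, the excess of entropy produces many
pairs of nearby atoms, and each pair smooths the measure at its own
scale. We add up these gains in a different way, which allows random
and expanding slopes.

Let $\theta$ be a probability measure with finite support $F\subset\R$.
Denote by $H_\rho(\theta)$ its entropy with respect to the partition
into the intervals $[i\rho,(i+1)\rho)$. For $\ell\in\Z$, let
$c_\ell(\theta)$ be the largest total mass of a measure which is at most
$\theta$ and is a nonnegative combination of measures
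$\frac12(\delta_x+\delta_y)$ with $2^{-\ell}\le|x-y|<2^{1-\ell}$. The
following is Lemma~3.2 of \cite{OA1}. See also \cite{KK26} for a
quantitative form and Theorem~3.4 of \cite{Ra} for a variant with
another proof.

\begin{lemma}\label{pairs}
For every integer $k\ge1$ there is $C_k$ such that, for all $\theta$ as
above and all $\rho>0$,
$$k\bigl(H(\theta)-H_\rho(\theta)\bigr)\le\log|kF|
+C_k\sum_{\ell:\,2^{-\ell}\le2\rho}c_\ell(\theta),$$
where $kF=F+\dots+F$ ($k$ times).
\end{lemma}

\begin{lemma}\label{smooth}
Under the assumption of Theorem~\ref{fulldim}, every $\psi\in L^1(\R)$
with $\int\psi=0$ satisfies
$$\lim_{U\to\infty}\frac1U\int_0^U\E\|\eta_\tau*\psi_u\|_1\,du=0.$$
\end{lemma}

\begin{proof}
Put $R=\max_t|\log r(t)|$ and $\eps=e^{-2R}/10$. The functions $\psi$
satisfying the conclusion form a closed subspace of $L^1$, invariant
under dilations and complex conjugation. The Schwartz functions whose
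Fourier transform has compact support not containing $0$ are dense among
the functions with zero integral. By a partition of unity, we may
therefore assume that $\widehat\psi$ is supported in $[1-\eps,1+\eps]$.
The function $\Phi(u)=\E\|\eta_\tau*\psi_u\|_1$ is bounded and continuous.

We first count pairs of atoms. Fix $\gamma\in(\chi,h_0)$ and put
$\rho=e^{-\gamma n}$. We have $|Y_n|\le Y^*=C\sum_{j\ge0}M_j$, where
$Y^*$ depends only on $\tau$. Since $\E r(\tau_1)^s<1$ for small $s>0$,
also $\E(Y^*)^s<\infty$ for small $s$. Hence
$$\E H_\rho(\eta_{\tau,n})\le\E\log(2+2Y^*/\rho)\le\gamma n+O(1).$$
If each $\theta_t$ has at most $d$ atoms, then the support $F$ of
$\eta_{\tau,n}$ satisfies $|kF|\le(k+1)^{dn}$. Choose $k$ with
$d\log(k+1)<k(h_0-\gamma)/2$. Lemma~\ref{pairs} gives $c>0$ such that,
for all large $n$,
\begin{equation}\label{many}
\E\sum_{\ell:\,2^{-\ell}\le2e^{-\gamma n}}c_\ell(\eta_{\tau,n})\ge cn.
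\end{equation}

Next we estimate the effect of one pair. Let $\phi\in L^1$ have Fourier
transform supported in $[(1-\eps)e^u,(1+\eps)e^u]$. Write
$\phi(x)=\exp(ie^ux)g(x)$. By Bernstein's inequality,
$\|g'\|_1\le\eps e^u\|g\|_1$. If $z=e^uy\in[e^{-2R},2]$, it follows that
$$\Bigl\|\frac{\phi+\phi(\cdot-y)}2\Bigr\|_1
\le\Bigl(\cos\frac z2+\frac{\eps z}2\Bigr)\|\phi\|_1
\le\Bigl(1-\frac{e^{-4R}}{20}\Bigr)\|\phi\|_1.$$
This applies to every $y\in[2^{-\ell},2^{1-\ell})$ when $u$ belongs to
$I_\ell=[\ell\log2-2R,\ \ell\log2]$. Each $u$ lies in a bounded number
of the intervals $I_\ell$. So there is $c'>0$ such that, for every
finitely supported probability measure $\theta$,
$$\|\theta*\phi\|_1\le
\Bigl(1-c'\sum_\ell c_\ell(\theta)1_{I_\ell}(u)\Bigr)\|\phi\|_1.$$
Take $\theta=\eta_{\tau,n}$ and
$\phi=(M_n\eta_{\sigma^n\tau})*\psi_u$. By \eqref{conv}, \eqref{scale}
and the independence of $\sigma^n\tau$ from $\tau_1,\dots,\tau_n$,
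\begin{equation}\label{gain}
\E\Phi(u+\log M_n)-\Phi(u)\ge
c'\,\E\sum_\ell c_\ell(\eta_{\tau,n})1_{I_\ell}(u)\,\Phi(u+\log M_n).
\end{equation}

To sum these gains, consider the oriented integral
$$J(u)=\E\int_{u+\log M_1}^u\Phi(y)\,dy.$$
The function $J$ is bounded, and
$-J'(u)=\E\Phi(u+\log M_1)-\Phi(u)\ge0$ by \eqref{gain}. Thus $J$
decreases to a limit $J_\infty$ as $u\to\infty$. Since
$\int_0^UJ=\chi\int_0^U\Phi+O(1)$, the limit in the lemma exists and
equals $J_\infty/\chi\ge0$. Moreover,
$\int_{u-R}^{u+R}\Phi\ge J(u)\ge J_\infty$ for all $u$.

Integrate \eqref{gain} over $u\ge u_n=\gamma n-\log2-2R$. This half-line
contains $I_\ell$ for every $\ell$ occurring in \eqref{many}, so the
right-hand side gives at least $cc'J_\infty n$. The left-hand side of
\eqref{gain} equals $-\sum_{j<n}\E J'(u+\log M_j)$, so its integral is
$$\sum_{j<n}\E\bigl(J(u_n+\log M_j)-J_\infty\bigr).$$
As $\gamma>\chi$, we have $\min_{j<n}(u_n+\log M_j)\to\infty$ almost
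surely, and the last sum is $o(n)$. Therefore $J_\infty=0$.
\end{proof}

The next lemma lets us pass from averages to almost sure statements. Its
proof follows Feng and Hu \cite{FH}.

\begin{lemma}\label{local}
There is a constant $\alpha$ such that, as $\rho\to0$, the ratio
$\log m(\rho)/\log\rho$ tends to $\alpha$ in probability, and its lower
limit is at least $\alpha$ almost surely.
\end{lemma}

\begin{proof}
For an atom $x$ of $\theta_{\tau_1}$ let
$\eta^x_\tau(A)=\PP(Y\in A,\ D_1=x\mid\tau)$, so that
$\eta^x_\tau\le\eta_\tau$. Put
$$g_\rho=\log\frac{\eta_\tau(B(Y,\rho))}{\eta_\tau^{D_1}(B(Y,\rho))}\ge0.$$
By the differentiation theorem for measures, $g_\rho$ has a finite limit
almost surely as $\rho\to0$. By the Besicovitch covering theorem, the
points $y$ such that
$\eta^x_\tau(B(y,\rho))<e^{-s}\eta_\tau(B(y,\rho))$ for some $\rho$ form
a set of $\eta^x_\tau$-measure at most $Ce^{-s}$. Summing over $x$, we
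see that $\sup_\rho g_\rho$ is integrable.

Let $m_n=m(M_n)$ and $f_n=g_{M_n}+\log\theta_{\tau_1}(\{D_1\})$. Then
$f_n$ converges almost surely to some $f$, and $\sup|f_n|$ is
integrable. By \eqref{conv},
$\log m_n=f_n+\log m_{n-1}\circ\sigma$, whence
$$\log m_n=\sum_{j<n}f_{n-j}\circ\sigma^j+\log m_0\circ\sigma^n.$$
By Maker's ergodic theorem \cite{Ma}, the sum divided by $n$ tends to
$\E f$ almost surely. The last term is nonpositive and finite, and its
law does not depend on $n$. Since $m$ is monotone and
$\frac1n\log M_n\to-\chi$, the lemma holds with $\alpha=-\E f/\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fulldim}]
We must show that $\alpha\ge1$. Fix $K>2$, and let
$\psi=\frac12 1_{[-1,1]}-\frac1{2K}1_{[-K,K]}$. Write $\rho=e^{-u}$ and
$f_\rho(x)=\eta_\tau(B(x,\rho))/(2\rho)$. Then
$\eta_\tau*\psi_u=f_\rho-f_{K\rho}$, and $f_\rho$ is the conditional
density of $Y+\rho Z$, where $Z$ is independent and uniform on $[-1,1]$.
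Hence the probability that $f_{K\rho}<f_\rho/2$ at the point $Y+\rho Z$
is at most $2\E\|\eta_\tau*\psi_u\|_1$. If this does not happen and
$|Z|\le1/2$, then $m(2K\rho)\ge\frac K2m(\rho/2)$. Consequently,
$$\PP\Bigl(m(2K\rho)<\frac K2\,m(\rho/2)\Bigr)
\le4\,\E\|\eta_\tau*\psi_u\|_1.$$
By Lemma~\ref{smooth}, the set of $u\in[0,U]$ for which this event
occurs has expected length $o(U)$. Since $m$ is monotone and at most
$1$, we obtain, in probability,
$$(U-o(U))\log\frac K2\le\int_0^U\log\frac{m(2Ke^{-u})}{m(e^{-u}/2)}\,du
\le-\log(4K)\,\log m(e^{-U}/2).$$
Thus $\alpha\ge\log(K/2)/\log(4K)$, and we let $K\to\infty$.
\end{proof}

\section{Absolute continuity for most parameters}\label{ac}

Following Shmerkin \cite{Sh} and \cite{SSS}, we write the conditional
law of $X$ as a convolution of a measure of dimension one and a measure
with power Fourier decay. The decay comes from the Erd\H{o}s--Kahane
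argument (see \cite{PSS}), which was extended to several slopes by
Solomyak \cite{So}. We need a version in which the slopes may exceed
$1$. For $t\in\R$, let $\Delta(t)$ be the largest of the distances from
$t$, $at$ and $bt$ to $\Z$.

\begin{lemma}\label{EK}
For every $A\ge2$ there is $C_A$ with the following property. For all
integers $N\ge2$ and all $\delta\in(0,1)$ there are $\rho>0$ and a set
$E(A,N,\delta)$ of Hausdorff dimension at most
$C_A(\delta+N^{-1}\log N)$, such that the following holds for
$(a,b)\in[1/A,A]^2\setminus E(A,N,\delta)$ and all large $n$. If
$t_0,\dots,t_n\ge A$ satisfy
\begin{equation}\label{path}
t_0\ge e^{nN/A},\qquad t_n\le A^{N+1},\qquad
t_j/t_{j-1}=a^{i_j}b^{N-i_j}
\end{equation}
with $i_j\in\{0,\dots,N\}$, then $\Delta(t_j)\ge\rho$ for at least
$\delta n$ indices $j$.
\end{lemma}

\begin{proof}
Let $\mathbf t_j=(t_j,at_j,bt_j)$, and let $\mathbf K_j\in\Z^3$ be
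obtained by rounding the coordinates. We have
$\mathbf t_{j-1}=F_{i_j}(\mathbf t_j)$, where
$$F_i(x,y,z)=(x/y)^i(x/z)^{N-i}\,(x,y,z).$$
The coordinates of $\mathbf t_j$ are at least $1$, so on the segment
from $\mathbf t_j$ to $\mathbf K_j$ the ratios $y/x$ and $z/x$ lie in
$[1/(3A),3A]$. As $F_i$ is homogeneous of degree one, its derivative is
bounded there by $B^N$ for some $B=B(A)\ge2$. Hence, in the maximum
norm,
$$|\mathbf K_{j-1}-F_{i_j}(\mathbf K_j)|\le B^N\Delta(t_j)+\Delta(t_{j-1}).$$
Put $\rho=B^{-N}/4$. Given $\mathbf K_j$ and $i_j$, there are at most
$B^{6N}$ possibilities for $\mathbf K_{j-1}$. There is at most one if
$\Delta(t_j)$ and $\Delta(t_{j-1})$ are both less than $\rho$.

Let $E_n$ be the set of pairs in $[1/A,A]^2$ for which the conclusion
fails for a given $n$. We count the possible vectors $\mathbf K_0$ for
such pairs. There are $C(A,N)$ choices of $\mathbf K_n$, there are
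$(N+1)^n$ choices of $(i_j)$, and at most $2^{n+1}$ choices of the set
$\{j:\Delta(t_j)\ge\rho\}$. Once these are fixed, at most $2\delta n$ of
the steps from $\mathbf K_j$ to $\mathbf K_{j-1}$ are not uniquely
determined. So there are at most $2C(A,N)(2N+2)^nB^{12N\delta n}$
vectors $\mathbf K_0$. The ratios of the coordinates of $\mathbf K_0$
determine $a$ and $b$ up to an error
$(A+1)/t_0\le(A+1)e^{-nN/A}$. Therefore the set
$E(A,N,\delta)=\limsup E_n$ has dimension at most
$A\bigl(N^{-1}\log(2N+2)+12\delta\log B\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Assume that $0<-\lambda<h$. Take a large integer $k$, and put
$N=k+k^2$. Write $\omega=w^1v^1w^2v^2\dots$, where $w^j\in\Sigma_k$ and
$v^j\in\Sigma_{k^2}$. Let the type $\tau_j$ record the number of zeros
in $w^j$ and the number of zeros in $v^j$, and let
$r(\tau_j)=L_{w^j}L_{v^j}$. In the notation of Section~\ref{dim} we have
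$\chi=-N\lambda$ and $X=Y+Y'$, where
$$Y=\sum_{j\ge1}M_{j-1}L_{w^j}X_{v^j},\qquad
Y'=\sum_{j\ge1}M_{j-1}X_{w^j}.$$
Given $\tau$, all the words $w^j,v^j$ are independent, and each is
uniformly distributed among the words with the prescribed number of
zeros. Thus $\mu=\E(\eta_\tau*\eta'_\tau)$, where $\eta_\tau$ and
$\eta'_\tau$ are the conditional laws of $Y$ and $Y'$.

The map $T_{\omega_1\dots\omega_{nN}}$ is determined by
$\tau_1,\dots,\tau_n$, by $w^1,\dots,w^n$ and by $Y_n$. Its entropy is
at least $nNh$, so
$$\E H(\eta_{\tau,n})\ge n\bigl(Nh-2\log(N+1)-k\log2\bigr).$$
For all large $k$ the expression in parentheses exceeds $\chi$. By
Theorem~\ref{fulldim}, for almost every $\tau$ the measure $\eta_\tau$
has lower local dimension at least $1$ almost everywhere. It therefore
vanishes on every Borel set of dimension less than $1$, and so does
$\mu$. This proves the first assertion.

Now define, with $A$ running over the integers $A\ge2$,
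$$E=\bigcup_A\ \bigcup_{k_0}\ \bigcap_{k\ge k_0}E(A,k+k^2,1/k).$$
By Lemma~\ref{EK}, this set has dimension zero. Let $(a,b)\notin E$.
Choose $A$ with $(a,b)\in[1/A,A]^2$ and $-\lambda>1/A$. Call the index
$j$ \emph{active} if $w^j$ contains at least two zeros and two ones. The
probability of being inactive is exponentially small in $k$. So we can
choose $k$, as large as required above, such that this probability is
less than $1/(2k)$ and $(a,b)\notin E(A,N,1/k)$. Let $\rho$ be given by
Lemma~\ref{EK} with $\delta=1/k$.

For every word $y$ we have
$$X_{10y}-X_{01y}=1-a,\quad X_{010y}-X_{001y}=a(1-a),\quad
X_{110y}-X_{101y}=b(1-a).$$
If $j$ is active, then each of these three numbers is a difference of
two atoms of the conditional law of $X_{w^j}$, and all atoms have mass
at least $2^{-k}$. Given $\xi$, put $t_j=|\xi|(1-a)M_j/(2\pi)$. If $j+1$
is active and $\Delta(t_j)\ge\rho$, it follows that the corresponding
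factor in the product $\widehat{\eta'_\tau}(\xi)$ has modulus at most
$1-c$, where $c=c(k,\rho)>0$.

Fix $\tau$ for which the law of large numbers holds for $\log M_j$ and
for the number of active indices. For large $|\xi|$, let $n+1$ be the
first index with $t_{n+1}<A$. Then $A\le t_n\le A^{N+1}$. Hence
$n\to\infty$ and $(\log t_0)/n\to-N\lambda$ as $|\xi|\to\infty$, so
\eqref{path} holds for large $|\xi|$. By Lemma~\ref{EK}, at least $n/k$
indices $j\le n$ have $\Delta(t_j)\ge\rho$, and for at most $n/(2k)$ of
them $j+1$ is inactive. Therefore, for some $\eps\in(0,1)$ and all large
$|\xi|$,
$$|\widehat{\eta'_\tau}(\xi)|\le(1-c)^{n/(2k)}\le|\xi|^{-\eps}.$$

By the bound on its local dimension, $\eta_\tau$ is a countable sum of
finite measures $\zeta$, each satisfying
$\zeta(B(x,y))\le C_\zeta y^{1-\eps/2}$ for all $x$ and all $y>0$. Such
a measure has finite $(1-\eps)$-energy, that is,
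$\int|\widehat\zeta(\xi)|^2|\xi|^{-\eps}d\xi<\infty$. Hence
$\zeta*\eta'_\tau$ has a density in $L^2$. Thus $\eta_\tau*\eta'_\tau$
is absolutely continuous for almost every $\tau$, and so is $\mu$.
\end{proof}

\section{The $3x+1$ action}\label{collatz}

In this section $a=1/2$, $b=3/2$ and $|p-1/2|\le1/100$. Then
$-0.16<\lambda<-0.13$ and $pa^{1/2}+(1-p)b^{1/2}<0.98$, so
$\E X^{1/2}\le50$. The constants $C,c>0$ below are absolute.

Let $s_j$ be the number of ones among $\omega_1,\dots,\omega_j$. Then
$L_n=3^{s_n}2^{-n}$ and
$$2^{n-1}X_n=\sum_{j=1}^n\omega_j3^{s_{j-1}}2^{n-j}\in\Z.$$
The parity of this integer is $\omega_n$. If $s_n$ is known, we can
remove the last term, divide by $2$ and continue. Thus $X_n$ and $s_n$
determine $\omega_1\dots\omega_n$, a classical fact also used in
\cite{Tao}. Let $\theta_n$ be the conditional law of $X_n$ given $s_n$.
It is supported on $2^{1-n}\Z$, and
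\begin{equation}\label{ent}
\E H(\theta_n)\ge nH(p)-\log(n+1),\qquad
\mu=\E\bigl(\theta_n*(L_n\mu)\bigr).
\end{equation}

For $p$ close to $1/2$, the measure $\theta_n$ therefore has almost
maximal entropy down to the scale $2^{-n}$, which is much smaller than
$L_n$. As in the work of Varj\'u \cite{Va} and Kittle \cite{Ki}, we turn
high entropy into smoothness and then use that smoothness improves under
convolution. Let $\gamma$ be the standard Gaussian density and
$\dot\gamma$ its derivative. For $n\ge2$ put
$$\eps_n=\Bigl(\log2-H(p)+\frac{\log n}{n}\Bigr)^{1/2}.$$

\begin{lemma}\label{goodscale}
For every $n\ge2$ there is $y\in[0.4n,0.6n]$ such that
$\E\|\theta_n*\dot\gamma_y\|_1\le C\eps_n$.
\end{lemma}

\begin{proof}
Let $\mathcal H(u)$ be the differential entropy of $\theta_n*\gamma_u$.
By de Bruijn's identity \cite{CT} and the Cauchy--Schwarz inequality,
$$-\mathcal H'(u)=\int\frac{(\theta_n*\dot\gamma_u)^2}{\theta_n*\gamma_u}
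\ge\|\theta_n*\dot\gamma_u\|_1^2.$$
Let $Z$ be an independent standard Gaussian variable. Comparison with
the Cauchy density gives
$\E\mathcal H(0)\le\E\log\bigl(\pi(1+(X_n+Z)^2)\bigr)\le C$.

Since $X_n\in2^{1-n}\Z$, we can recover $X_n$ from $X_n+2^{-n}Z$ and the
integer nearest to $Z/2$, which has finite entropy. So, given $s_n$, the
mutual information of $X_n$ and $X_n+2^{-n}Z$ is at least
$H(\theta_n)-C$. Adding the differential entropy of $2^{-n}Z$, we get
$\mathcal H(n\log2)\ge H(\theta_n)-n\log2-C$. By \eqref{ent},
$$\int_0^{n\log2}\E\|\theta_n*\dot\gamma_u\|_1^2\,du\le Cn\eps_n^2.$$
The lemma follows, because $0.6<\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Choose a Schwartz function $\phi$ such that $\widehat\phi$ equals $1$ on
$[-1,1]$ and vanishes outside $[-2,2]$. Let $\psi=(x\phi)'$. Then
$\widehat\psi$ is supported in $\{1\le|\xi|\le2\}$, and
\begin{equation}\label{LP}
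\mu*\phi_U=\mu*\phi+\int_0^U\mu*\psi_u\,du.
\end{equation}
Put $\Phi(u)=\|\mu*\psi_u\|_1$ and $\Phi^*(u)=\sup_{v\ge u}\Phi(v)$.
These functions are bounded by $\|\psi\|_1$.

Take $y$ from Lemma~\ref{goodscale}. Fix a Schwartz function $\kappa$
such that the Fourier transform of $\kappa*\dot\gamma$ equals $1$ on
$\{1/e\le|\xi|\le2\}$. For $v\in[y-1,y]$ we have
$\psi_v=\kappa_y*\dot\gamma_y*\psi_v$. Hence, by \eqref{ent} and
\eqref{scale},
$$\Phi(v)\le\|\kappa\|_1\,
\E\bigl(\|\theta_n*\dot\gamma_y\|_1\,\Phi(v+\log L_n)\bigr).$$
By Hoeffding's inequality, $\PP(\log L_n<-0.2n)\le e^{-cn}$. Therefore
\begin{equation}\label{window}
\sup_{[y-1,y]}\Phi\le C\eps_n\Phi^*(0.2n-1)+Ce^{-cn}.
\end{equation}

This bound extends to all finer scales. Indeed, \eqref{stat} and
\eqref{scale} show that $\Phi(u+\log L_j)$, $j\ge0$, is a bounded
submartingale. If $u>y$, then the walk $u+\log L_j$ almost surely enters
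$[y-1,y]$, since it tends to $-\infty$ and its steps are shorter than
$1$. By optional stopping, $\Phi(u)\le\sup_{[y-1,y]}\Phi$. Applying
\eqref{window} with $n=\lfloor6u\rfloor$, we obtain for all large $u$
$$\Phi^*(4u)\le C_0\,\eps_{\lfloor6u\rfloor}\Phi^*(u)+Ce^{-cu},$$
where $C_0$ is an absolute constant. By iteration,
$\Phi^*(u)=O(u^{-k})$ for every $k>0$ such that
$C_0(\log2-H(p))^{1/2}<4^{-k}$.

For $p$ close enough to $1/2$ we may take $k=2$. Then \eqref{LP}
converges in $L^1$ as $U\to\infty$. Its weak limit is $\mu$, so $\mu$ is
absolutely continuous.

For $p=1/2$ every $k$ is allowed. Moreover,
$\PP(X_n=x,\ s_n=s)\le2^{-n}$ for all $x\in2^{1-n}\Z$ and all $s$. Take
$n=\lceil u/\log2\rceil$. Each of the $n+1$ values of $s$ then
contributes at most $C$ to $\|\mu*\psi_u\|_\infty$, so
$\|\mu*\psi_u\|_\infty\le C(u+1)$ for $u>0$. Consequently
$$\|\mu*\psi_u\|_q\le\Phi(u)^{1/q}\bigl(C(u+1)\bigr)^{1-1/q}$$
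is integrable over $u>0$ for every $1\le q<\infty$, and \eqref{LP}
converges in $L^q$.
\end{proof}

\end{document}
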